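\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\der}{\mathrm{d}}
\newcommand{\sd}{\der^s}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\vd}{\nabla^{\mathtt v}}
\newcommand{\hd}{\nabla^{\mathtt h}}
\newcommand{\vdiv}{\operatorname{div}^{\mathtt v}}
\newcommand{\Eb}{\mathscr E}
\newcommand{\Rb}{\mathscr R}
\newcommand{\nbhd}{\mathcal U}
\newcommand{\Dist}{\mathcal D}
\newcommand{\Times}{\mathcal T}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ind}{Ind}

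\title[Local lens rigidity with reflecting obstacles]{Local lens rigidity\\with several reflecting obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the travel times of broken rays determine a Riemannian metric together with its reflecting obstacles, locally and in any dimension. The result holds in a full neighborhood of any non-positively curved geometry with strictly convex obstacles whose trapped set is hyperbolic and does not graze the obstacles. The rays need not be labeled by their reflections, and the determination is H\"older stable with any exponent below one. The main step is a stability estimate for the broken ray transform of tensor fields of any order.
\end{abstract}

\maketitle

\section{Introduction}

We consider a medium of unknown geometry which contains reflecting obstacles of unknown shape and position. Rays enter through an accessible boundary~$\Eb$, reflect any number of times on the surface~$\Rb$ of the obstacles, and are recorded when they return to~$\Eb$. We ask whether the endpoints and lengths of these broken rays determine the medium and the obstacles. We show that locally they do, in every dimension $n\geq2$ and with almost Lipschitz stability. For example, a wave speed close to a constant and obstacles close to a given collection of balls, no three of which meet a common line, are determined simultaneously.

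Ilmavirta and Paternain~\cite{IP} describe this non-linear problem, with seismic imaging as a motivation, and study its linearization, the broken ray transform. They identify the kernel of the transform for one convex obstacle in non-positive curvature, following earlier work of Ilmavirta and Salo~\cite{IS} on surfaces. Eskin~\cite{E} treated several planar obstacles with corners. Stability of the transform in the presence of obstacles is listed as an open problem in the survey~\cite{JR}.

When the metric is known, travel times determine strictly convex obstacles. This is due to Noakes and Stoyanov~\cite{NS} in Euclidean space; see~\cite{GNS} for Riemannian manifolds. The problem in which the metric is also unknown was studied numerically in~\cite{ZZ}.

Without obstacles our question is the lens rigidity problem. Stefanov, Uhlmann and Vasy~\cite{SUV} solved it for $n\geq3$ under a convex foliation condition; see~\cite{Surf} for non-trapping surfaces. Layer stripping by convex hypersurfaces does not enter the convex hull of the obstacles, and two obstacles already produce a trapped orbit. The result closest to ours is the local lens rigidity theorem of Ceki\'c, Guillarmou and Lefeuvre~\cite{CGL} for manifolds with convex boundary and hyperbolic trapped set, which builds on~\cite{G}. Our scheme for the non-linear problem is the one of~\cite{CDS,SU,CGL}: fix a gauge, linearize, and interpolate. The use of the escape rate to discard long rays comes from~\cite{CGL}.

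The difficulty lies in the linear estimate which this scheme requires. In~\cite{CGL} it is obtained by microlocal analysis of a smooth flow. The broken flow has square root singularities at all rays tangent to an obstacle, and the transform of a smooth tensor field is in general not even locally in~$H^1$. The Pestov identity is usable in~\cite{IS,IP} because the singularities cancel when the transform vanishes exactly. We show that if the transform of~$f$ is merely small in~$L^1$, then the transport equation has a smooth approximate solution with bounded gradient and exact boundary conditions. This is an analogue of the approximate Liv\v sic theorem of Gou\"ezel and Lefeuvre~\cite{GL} for Anosov flows, with a $C^1$ bound in place of a H\"older bound. We then apply the Pestov identity to the tail of the spherical harmonic expansion, as in the second proof of~\cite{IP}. We give the tail slowly decreasing weights, so that the error is needed only in~$L^2$. Increasing weights in the degree were used by Paternain and Salo~\cite{PS}.

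\subsection{Notation}

Let~$M$ be a smooth, compact and connected manifold of dimension $n\geq2$. Its boundary is the disjoint union of~$\Eb\neq\emptyset$ and~$\Rb$, each a union of components. Given a metric~$g$, we write~$SM$ for the unit sphere bundle, $\nu$ for the outer unit normal, $\Pi(v,w)=\ip{\nabla_v\nu}{w}$ for the second fundamental form, and $\rho v=v-2\ip v\nu\nu$ for the reflection.

A \emph{broken geodesic} has unit speed, is reflected by~$\rho$ when it meets~$\Rb$ transversally, goes straight on when it meets~$\Rb$ tangentially, and stops at~$\Eb$. It is a \emph{broken ray} if it has both ends on~$\Eb$, and it is \emph{trapped} if it is defined for all $t\in\R$.

\begin{definition}
\label{def:adm}
We call $(M,g_0,\Eb)$ \emph{admissible} if~$g_0$ is smooth and has these properties:
\begin{enumerate}
\item $\Pi$ is positive definite at~$\Eb$ and negative definite at~$\Rb$.
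\item All sectional curvatures are non-positive.
\item No trapped broken geodesic is tangent to~$\Rb$.
\item No trapped geodesic without reflections carries a non-zero parallel normal Jacobi field.
\end{enumerate}
\end{definition}

The main example is a strictly convex domain in a Cartan--Hadamard manifold from which finitely many disjoint strictly convex bodies are removed, so that no geodesic meets three of them. This is Ikawa's no-eclipse condition~\cite{Ik}. It implies~(3), and~(4) is vacuous. The geometries of~\cite{IP} are also admissible, and so are negatively curved manifolds with strictly convex boundary and $\Rb=\emptyset$.

The \emph{travel time data} of~$g$ is the set
\[
\Times(g)=\{(\gamma(0),\gamma(\ell),\ell);\ \gamma\colon[0,\ell]\to M\text{ is a broken ray},\ \ell>0\}.
\]
It records neither directions nor reflections.

To state stability we parametrize the rays. A covector $(x,\xi)\in T^*\Eb$ with $\abs\xi_g<1$ is the tangential part of a unique inward unit vector. If the broken geodesic issued from this vector returns to~$\Eb$ at a point~$y$ at time~$\ell$, we put $L_g(x,\xi)=(y,\ell)$. For all other covectors we put $L_g(x,\xi)=*$. We equip $\Eb\times\R$ with the distance $D=\min(1,d_{g_0}(y,y')+\abs{\ell-\ell'})$, place~$*$ at distance one from all other points, and define
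\[
\Dist(g_1,g_2)=\int_{T^*\Eb}D(L_{g_1},L_{g_2})\,\der x\,\der\xi .
\]
The \emph{broken ray transform} $I_gf(x,\xi)$ of a function~$f$ on~$SM$ is its integral over the same ray, and the $L^1$ norm of~$I_gf$ is taken with respect to $\der x\,\der\xi$. A symmetric tensor field is identified with the function $f_x(v,\dots,v)$, and~$\sd$ is the symmetrized covariant derivative. A function~$w$ on~$SM$ is \emph{compatible} if $w=0$ over~$\Eb$ and $w\circ\rho=w$ over~$\Rb$.

\subsection{The main results}

\begin{theorem}
\label{thm:main}
Let $(M,g_0,\Eb)$ be admissible and $0<\mu<1$. There are $N$, $\eps_0>0$ and~$C$ so that the following hold for all smooth metrics $g_1,g_2$ with $\norm{g_i-g_0}_{C^N}<\eps_0$.
\begin{enumerate}
\item[(a)] If $\Times(g_1)=\Times(g_2)$, then $g_1=\psi^*g_2$ for a smooth diffeomorphism $\psi\colon M\to M$ which is the identity on~$\Eb$.
\item[(b)] In general, there is a $C^6$ diffeomorphism~$\psi$ which is the identity on~$\Eb$ and satisfies
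\[
\norm{\psi^*g_2-g_1}_{C^5}\leq C\,\Dist(g_1,g_2)^\mu .
\]
\end{enumerate}
\end{theorem}

Neither metric has to be~$g_0$, and both may have some positive curvature. The obstacles are among the unknowns: a small deformation of~$\Rb$ is undone by a diffeomorphism and becomes a small change of the metric. For isotropic media no gauge freedom remains.

\begin{corollary}
\label{cor:euclid}
Let $\Omega\subset\R^n$ be a bounded convex domain and let $O_1,\dots,O_J\subset\Omega$ be disjoint compact convex bodies, all with smooth boundaries of positive curvature. Assume that no line meets three of the bodies. Consider two media in~$\Omega$, each consisting of smooth obstacles sufficiently $C^{N+1}$-close to the~$O_j$ and, outside them, a metric $c^{-2}\der x^2$ with~$c$ smooth and sufficiently $C^N$-close to~$1$. If the two media have the same travel time data on~$\partial\Omega$, then they have the same obstacles and the same wave speed~$c$.
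\end{corollary}

Theorem~\ref{thm:main} rests on a linear estimate which is uniform in the metric.

\begin{theorem}
\label{thm:linear}
Let $(M,g_0,\Eb)$ be admissible and $m\geq0$. There are $\theta\in(0,1)$ and~$C$ so that for every smooth metric~$g$ sufficiently $C^5$-close to~$g_0$ and every symmetric $C^2$ tensor field~$f$ of order~$m$ we have
\[
\inf_p\norm{f-\sd p}_{L^2}\leq C\norm{I_gf}_{L^1}^{\theta}\norm f_{C^2}^{1-\theta}.
\]
The infimum is over smooth compatible symmetric tensor fields~$p$ of order $m-1$, with $p=0$ if $m=0$.
\end{theorem}

We do not prove global uniqueness, and our proof uses condition~(3) in an essential way. A finite covering does give one global consequence of theorem~\ref{thm:main}: a $C^\infty$-compact family of admissible metrics contains only finitely many isometry classes with given travel time data.

\subsection{Structure of the article}

In section~\ref{sec:proofs} we state five lemmas and deduce the results from them. Section~\ref{sec:flow} collects properties of the broken geodesic flow. The lemmas are then proved: the approximate Liv\v sic theorem in section~\ref{sec:livsic}, the energy estimate in section~\ref{sec:pestov}, and the three lemmas on the non-linear problem in section~\ref{sec:nonlinear}.

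\section{Preliminaries and proofs of theorems}
\label{sec:proofs}

\subsection{The sphere bundle}

We fix an admissible $(M,g_0,\Eb)$ and a $C^5$-neighborhood~$\nbhd$ of~$g_0$ in the space of smooth metrics, which will be shrunk finitely many times. All objects refer to a metric $g\in\nbhd$, and different sphere bundles are compared by rescaling the fibers. From now on~$C$ and~$c$ are large and small positive constants. They may change from line to line, also in exponents, but they never depend on $g\in\nbhd$. Norms and inner products without a subscript are those of~$L^2(SM)$.

We use the calculus of~\cite{PSU,IP}. Thus~$X$ is the geodesic vector field, $\vd$ and~$\hd$ are the vertical and horizontal gradients with values in~$v^\perp$, $R$ is the operator $Z\mapsto R(Z,v)v$, and $\Delta=-\vdiv\vd$. We have
\begin{equation}
\label{eq:comm}
[X,\vd]=-\hd,\qquad [X,\Delta]=2\vdiv\hd+(n-1)X .
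\end{equation}
We write $w=\sum_kw_k$, where $\Delta w_k=k(k+n-2)w_k$, and $X=X_++X_-$, where~$X_\pm$ changes the degree~$k$ by~$\pm1$. On tensor fields $X=\sd$. Each~$w_k$ is compatible if~$w$ is, since~$\rho$ is an isometry of each fiber. In an orthonormal frame $X=\sum v^i\nabla_i$, where the horizontal lifts~$\nabla_i$ preserve degrees, and hence
\begin{equation}
\label{eq:Xpm}
\norm{X_\pm w}\leq C(\norm{Xw}+\norm{\hd w}).
\end{equation}

\subsection{Proof of theorem~\ref{thm:linear}}

The first lemma is the approximate Liv\v sic theorem.

\begin{lemma}
\label{lma:livsic}
Let $\norm f_{C^2(SM)}\leq1$ and $\norm{If}_{L^1}\leq a$, where $a>0$. Then there is a compatible $U\in C^\infty(SM)$ with $\norm U_{C^1}\leq C$ and $\norm{XU+f}\leq Ca^c$.
\end{lemma}

The second one converts an approximate solution into a potential. Here~$\nbhd$ and the constants may depend on~$m$.

\begin{lemma}
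\label{lma:energy}
Let~$f$ be a symmetric $C^2$ tensor field of order~$m$ and let $U\in C^\infty(SM)$ be compatible. There is a smooth compatible tensor field~$p$ of order $m-1$ so that for all $\Lambda\geq2(m+1)$
\[
\norm{f-\sd p}\leq C\Lambda\norm{XU+f}+C\Lambda^{-c}\norm U_{H^1}.
\]
\end{lemma}

\begin{proof}[Proof of theorem~\ref{thm:linear}]
By homogeneity we may assume $\norm f_{C^2(SM)}=1$, and we may assume that $\norm{If}_{L^1}$ is small. Take any small $a>\norm{If}_{L^1}$ and the function~$U$ of lemma~\ref{lma:livsic}, with $\norm{XU+f}\leq Ca^{c}$. Lemma~\ref{lma:energy} with $\Lambda=a^{-c/2}$ gives $\norm{f-\sd p}\leq Ca^\theta$ for some $\theta\in(0,1)$. Now let~$a$ decrease to $\norm{If}_{L^1}$.
\end{proof}

\subsection{Proof of theorem~\ref{thm:main}}

We fix the gauge with a diffeomorphism which may slide along~$\Rb$.

\begin{lemma}
\label{lma:gauge}
Let $k>n+6$ be an integer. If $g_1,g_2$ are sufficiently close to~$g_0$ in~$C^{k+2}$, there is a diffeomorphism~$\psi$ of class~$H^{k+1}$, equal to the identity on~$\Eb$, so that $f=\psi^*g_2-g_1$ is $L^2$-orthogonal to~$\sd p$ for all smooth compatible one-forms~$p$. Here the inner product of tensor fields, $\sd$ and compatibility refer to~$g_1$. Moreover, $\norm f_{H^k}\to0$ as $g_1,g_2\to g_0$ in~$C^{k+2}$.
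\end{lemma}

The map $g\mapsto L_g$ is singular at tangent and trapped rays, but the error made by linearizing it is superlinear on average.

\begin{lemma}
\label{lma:linearize}
If $g\in\nbhd$ and the symmetric two-tensor~$f$ is sufficiently small in~$C^5$, then
\[
\norm{I_gf}_{L^1}\leq C\Dist(g,g+f)+C\norm f_{C^5}^{1+c}.
\]
\end{lemma}

\begin{lemma}
\label{lma:times}
If $g_1,g_2\in\nbhd$ and $\Times(g_1)=\Times(g_2)$, then $\Dist(g_1,g_2)=0$.
\end{lemma}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Let~$\theta$ be the exponent of theorem~\ref{thm:linear} for $m=2$, and let~$c$ be that of lemma~\ref{lma:linearize}. Put
\[
\beta=\frac{n+6}{k},\qquad \beta'=\frac{\beta}{(1-\beta)\theta},
\]
and choose~$k$ so large that $0<\beta'<c$ and $\mu(1+\beta')\leq1$. Set $N=k+2$, take~$\psi$ and~$f$ from lemma~\ref{lma:gauge}, and write $\eps=\norm f_{C^5}$. If~$\eps_0$ is small, then $\norm f_{H^k}\leq1$ and~$\eps$ is as small as we wish. As~$\psi$ fixes~$\Eb$ pointwise, we have $L_{g_1+f}=L_{g_2}$.

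By orthogonality the infimum in theorem~\ref{thm:linear}, for the metric~$g_1$, is attained at $p=0$. Sobolev embedding and interpolation give $\eps\leq C\norm f_{H^{n+6}}\leq C\norm f_{L^2}^{1-\beta}$. Therefore
\[
\eps^{1/(1-\beta)}\leq C\norm{I_{g_1}f}_{L^1}^\theta\,\eps^{1-\theta}.
\]
Rearranging and using lemma~\ref{lma:linearize}, we find
\[
\eps^{1+\beta'}\leq C\norm{I_{g_1}f}_{L^1}\leq C\Dist(g_1,g_2)+C\eps^{1+c}.
\]
The last term is absorbed because $\beta'<c$. Since~$\Dist$ is bounded, this proves~(b).

In case~(a), lemma~\ref{lma:times} and~(b) give $g_1=\psi^*g_2$. The transformation law of the Christoffel symbols expresses the second derivatives of~$\psi$ smoothly through~$\psi$ and its first derivatives, so~$\psi$ is smooth.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:euclid}]
Pull both media back to the Euclidean reference domain by diffeomorphisms which are close to the identity and fix~$\partial\Omega$. Theorem~\ref{thm:main} gives an isometry between the media. It is an orientation preserving conformal map of a connected Euclidean domain, and it fixes~$\partial\Omega$ pointwise. By Liouville's theorem for $n\geq3$, and by the boundary uniqueness theorem for holomorphic functions for $n=2$, it is the identity.
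\end{proof}

\section{Properties of the broken geodesic flow}
\label{sec:flow}

\subsection{Tangential contacts}

The broken flow~$\phi_t$ acts on~$SM$ with~$z$ and~$\rho z$ identified over~$\Rb$. It preserves volume. Let $\tau_\pm\in[0,\infty]$ be the forward and backward exit times, and $\ell=\tau_++\tau_-$. When nearby orbits are compared, an orbit which has exited is kept at its exit vector. Santal\'o's formula reads
\[
\int_{\{\ell<\infty\}}f=\int If\,\der x\,\der\xi .
\]
Let~$d$ be the Sasaki distance. To allow for the identification, we let $\bar d(z,z')$ be the smaller of $d(z,z')$ and $\inf_y(d(z,y)+d(\rho y,z'))$, where~$y$ ranges over the unit vectors based on~$\Rb$. Since~$\rho$ is a Lipschitz involution, $\bar d$ satisfies the triangle inequality up to a constant factor, and a $\bar d$-ball of radius~$r$ lies in two $d$-balls of radius~$Cr$.

Fix a smooth boundary defining function $b\geq0$ on~$M$ and put
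\[
q=b+(Xb)^2 .
\]
This function is $\rho$-invariant, and its zero set is the manifold~$\partial_0(SM)$ of unit vectors tangent to~$\partial M$, which has dimension $2n-3$. We extend~$b$ and the metrics slightly beyond~$\partial M$ and call the geodesics of the extension \emph{free}. On~$\partial_0(SM)$ we have $X^2b=-\abs{\der b}\Pi(v,v)\neq0$. Hence there is $t_0>0$ with two properties. First, $\abs{X^2b}\geq c$ along a free geodesic for time~$3t_0$ before and after any point where~$q$ is small. Second, two contacts of a broken geodesic with~$\partial M$ are at least~$3t_0$ apart unless both are on~$\Eb$.

The function~$q$ is Lipschitz along orbits and $\vol\{q<\lambda\}\leq C\lambda^{3/2}$. Sampling an orbit at the integer multiples of~$\lambda$ and using invariance of volume, we get for $T\geq1$ and $\lambda\leq1$
\begin{equation}
\label{eq:graze}
\vol\{z;\ q(\phi_tz)<\lambda\text{ for some }\abs t\leq T\}\leq CT\lambda^{1/2}.
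\end{equation}

Let~$K$ be the trapped set of~$g_0$, and let $K(T)=\{\tau_+\geq T,\ \tau_-\geq T\}$ for the metric~$g$. Contacts with~$\Rb$ are uniformly separated, so a limit of broken geodesics of metrics tending to~$g_0$ is a broken geodesic of~$g_0$. Thus~$K$ is compact, and~$K(T)$ lies in any prescribed neighborhood of~$K$ if~$T$ is large and~$\nbhd$ is small. By condition~(3) there are $T_1\geq2$ and $\lambda_0>0$ with
\begin{equation}
\label{eq:T1}
q\geq\lambda_0\quad\text{on }K(T_1).
\end{equation}

For a function~$f$ with $\norm f_{C^2(SM)}\leq1$ we define, where the exit times are finite,
\[
u_+(z)=\int_0^{\tau_+(z)}f(\phi_tz)\,\der t,\qquad
u_-(z)=-\int_{-\tau_-(z)}^0f(\phi_tz)\,\der t,\qquad A=u_+-u_- .
\]
These functions are $\rho$-invariant over~$\Rb$, we have $Xu_\pm=-f$, and~$A(z)$ is the value of~$If$ on the ray through~$z$. Every statement about~$u_+$ and forward orbits has a counterpart for~$u_-$ and backward orbits.

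\begin{lemma}
\label{lma:reg}
There is $\alpha\in(0,1)$ so that the following hold for $T\geq1$ and $0<\lambda\leq\frac12$, with $B=e^{CT}\lambda^{-C}$.
\begin{enumerate}
\item[(i)] If $\tau_+(z)\leq T$, then~$\tau_+$ and~$u_+$ are $\alpha$-H\"older with constant~$e^{CT}$ on the ball of radius~$e^{-CT}$ about~$z$.
\item[(ii)] If $t\leq\min(T,\tau_+(z))$ and $q\geq\lambda$ on $\phi_{[0,t]}z$, then~$\phi_t$ is $B$-Lipschitz for~$\bar d$ on the $\bar d$-ball of radius~$1/B$ about~$z$.
\item[(iii)] If $\tau_+(z)\leq T$ and $q\geq\lambda$ on the forward orbit of~$z$, then on the $d$-ball of radius~$1/B$ about~$z$ all forward orbits have $q\geq\lambda/2$, and~$\tau_+$, $u_+$ and the exit point have $C^2$ norms at most~$B$. For~$\tau_+$ and the exit point this holds jointly in $(z,\sigma)$, $\abs\sigma\leq1/B$, for any family of metrics $g+\sigma h$ with $\norm h_{C^5}\leq1$.
\end{enumerate}
\end{lemma}

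\begin{proof}
Cut the orbit of~$z$ into steps of duration between~$t_0$ and~$2t_0$, the last one possibly shorter, with the cuts away from the times of contact. A step contains at most one reflection or the exit. We regard the final vector of a step, its duration, and the integral of~$f$ over it as functions of its initial vector.

Suppose that $q\geq\lambda$ during the step. A contact time is then a root of~$b$ on a free geodesic at which $\abs{Xb}\geq\lambda^{1/2}$, while $b\geq\lambda$ wherever $Xb=0$. By the implicit function theorem the three functions have $C^2$ norms at most~$\lambda^{-C}$ on a ball of radius~$\lambda^C$, also with~$\sigma$ as an additional variable.

Suppose instead that~$q$ is small somewhere in the step. Then~$b$ has a unique, non-degenerate critical point~$t_*$ on the free geodesic, with critical value~$b_*$. Both are Lipschitz functions of the initial vector. By the Morse lemma the contact time is a Lipschitz function of the initial vector and of~$\abs{b_*}^{1/2}$. At~$\Rb$, the transition between reflected and unreflected orbits takes place at $b_*=0$, where the reflection is trivial and the two formulas for the step agree. So the three functions are $\frac12$-H\"older.

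By~\eqref{eq:T1} we have $q\geq\lambda_0$ except within time~$T_1$ of the ends of the segment. Thus there are at most~$CT$ steps, and all but a bounded number~$N_0$ of them have $C^2$ norms at most~$C$ on balls of radius~$c$. Composing the steps proves the claims, with $\alpha=2^{-N_0}$.
\end{proof}

\subsection{The index form}

Let $\gamma\colon[t_-,t_+]\to M$ be a broken geodesic without tangential contacts and with reflections at the interior times~$t_j$. Consider piecewise~$H^1$ normal fields~$Z$ along~$\gamma$, continuous except that $Z(t_j+)=\rho Z(t_j-)$. Let $\kappa_j=\abs{\ip{\dot\gamma(t_j\pm)}\nu}$, and let~$W_j$ be the projection of~$Z(t_j-)$ to~$T\Rb$ along~$\dot\gamma(t_j-)$, so that $\abs{W_j}\geq\abs{Z(t_j\pm)}$. The second variation of length is
\[
\Ind_\gamma(Z)=\int\big(\abs{\dot Z}^2-\ip{RZ}Z\big)\der t-2\sum_j\kappa_j\Pi(W_j,W_j).
\]
The derivative of the flow on~$X^\perp$ is given by the pairs $(J,\dot J)$, where~$J$ is a normal broken Jacobi field. These fields solve the Euler--Lagrange equations of~$\Ind_\gamma$, so the associated bilinear form satisfies $\Ind_\gamma(J,Z)=\ip{\dot J}Z|_{t_-}^{t_+}$.

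\begin{lemma}
\label{lma:index}
If~$Z$ vanishes at an endpoint of~$\gamma$, then $\int(\abs Z^2+\abs{\dot Z}^2)\der t\leq C\Ind_\gamma(Z)$.
\end{lemma}

\begin{proof}
The sectional curvatures are at most some $\eta\geq0$ which tends to zero as~$\nbhd$ shrinks. Thus $\Ind_\gamma(Z)+\eta\int\abs Z^2$ is a sum of three non-negative terms, one of which is $\int\abs{\dot Z}^2$. It suffices to bound $\int\abs Z^2$.

By condition~(4) and compactness there is~$T'$ so that no unbroken $g_0$-geodesic of length~$T'$ in~$M$ carries a non-zero parallel normal field with $RZ=0$. Put $T_0=T'+2T_1$. We claim that for small~$\nbhd$ the estimate holds without any boundary condition when the length of~$\gamma$ is in $[T_0,2T_0]$.

Otherwise there is a sequence of metrics tending to~$g_0$, of such segments, and of fields with $\int\abs Z^2=1$, along which all three non-negative terms tend to zero. Since $\int\abs{\dot Z}^2\to0$, eventually $\abs Z\geq c$ everywhere. It follows that all~$\kappa_j$ tend to zero. By~\eqref{eq:T1} the middle part of length~$T'$ eventually has no reflections. A subsequence of these middle parts converges to a $g_0$-geodesic with a non-zero parallel normal field satisfying $\ip{RZ}Z=0$. As $R\leq0$, we get $RZ=0$, a contradiction.

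A segment longer than~$T_0$ can be cut into pieces with lengths in $[T_0,2T_0]$. On a shorter one the boundary condition gives $\int\abs Z^2\leq T_0^2\int\abs{\dot Z}^2$, which suffices once $\eta T_0^2\leq\frac12$.
\end{proof}

Let~$J$ be a normal Jacobi field with $J(t_+)=0$, and put $F(t)=\int_t^{t_+}(\abs J^2+\abs{\dot J}^2)$. The lemma gives $cF\leq-\ip{\dot J}J\leq-\dot F$. Therefore
\begin{equation}
\label{eq:decay}
\abs{J(t)}^2\leq F(t)\leq Ce^{-c(t-s)}\big(-\ip{\dot J(s)}{J(s)}\big)\qquad\text{for }s\leq t\leq t_+ .
\end{equation}

\subsection{The trapped set}

The next lemma is standard hyperbolic dynamics. We explain why it applies and why it is uniform in~$g$.

\begin{lemma}
\label{lma:trapped}
After increasing~$T_1$ the following hold.
\begin{enumerate}
\item[(i)] If $z,z'\in K(T_1)$ lie on broken rays and $\delta=d(z,z')\leq c$, there are $w\in SM$ and $\abs s\leq C\delta$ with
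\begin{align*}
\bar d(\phi_{t+s}w,\phi_tz)&\leq C\delta e^{-ct}&&\text{for }0\leq t\leq\tau_+(z)-T_1,\\
\bar d(\phi_{-t}w,\phi_{-t}z')&\leq C\delta e^{-ct}&&\text{for }0\leq t\leq\tau_-(z')-T_1.
\end{align*}
\item[(ii)] $\vol\{\ell\geq T\}\leq Ce^{-cT}$ for all $T\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $K=\emptyset$, then $K(T_1)=\emptyset$ for large~$T_1$ and there is nothing to prove. Otherwise, all reflections near~$K$ are uniformly transversal, so the flow is smooth there in flow box charts; see~\cite{DSW}. Letting $t_+\to\infty$ in~\eqref{eq:decay} produces an invariant $(n-1)$-dimensional space of Jacobi fields along each trapped orbit, with uniform exponential decay and $\ip{\dot J}J\leq-c\abs J^2$. Reversing time produces a complementary one. So~$K$ is a compact, locally maximal hyperbolic set.

Near~$K$ the flow is described by finitely many Poincar\'e maps between cross-sections in the interior of~$SM$. These maps and their return times depend continuously on~$g$ in the~$C^2$ topology. Hence on a fixed neighborhood of~$K$ there are stable and unstable cone fields which work for all $g\in\nbhd$. We take~$T_1$ so large that~$K(T_1)$ lies well inside this neighborhood.

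For~(i), take a disc tangent to the stable cone at the end of the forward segment of~$z$ and pull it back by the graph transform~\cite[Section~6.2]{KH}. This gives a stable disc of fixed size through the orbit of~$z$, which is exponentially contracted along the segment. In the same way we get an unstable disc through the orbit of~$z'$. In a common cross-section the two discs meet within distance~$C\delta$ of both orbits. The differences of return times are bounded by geometric series, and summing them gives~$w$ and~$s$.

For~(ii), put $V_g(T)=\vol\{\tau_+\geq T\}=\vol K(T/2)$. Let $Y(T)$ be the set of points whose orbits stay in~$K(T_1)$ during $[0,T]$; its volume is $V_g(T+2T_1)$. For $z\in Y(T)$ let $B_T(z,r)$ consist of the points whose orbits stay $r$-close to that of~$z$ during $[0,T]$, and let $j(z,T)$ be the Jacobian of~$\phi_T$ on an $(n-1)$-plane in the unstable cone. The volume lemma~\cite[Lemma~4.2]{BR} says that for fixed small~$r$ the volume of $B_T(z,r)$ is comparable to $1/j(z,T)$. Up to bounded factors, $j$ is multiplicative along orbits and constant on $B_T(z,r)$. The proofs and the constants use only the cone fields and the $C^2$ bounds, so they apply to all these segments uniformly in~$g$.

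Let~$E_T$ be a maximal subset of~$Y(T)$ whose orbits are $r$-separated during $[0,T]$. The sets $B_T(z,cr)$, $z\in E_T$, are disjoint and lie in $\{\tau_+\geq T\}$, so $\sum_{E_T}1/j(z,T)\leq CV_g(T)$. The sets $B_T(z,r)\cap\phi_{-T}B_S(z',r)$ with $z\in E_T$ and $z'\in E_S$ cover $Y(T+S)$, and each has volume at most $C/(j(z,T)j(z',S))$. Thus
\begin{equation}
\label{eq:submult}
V_g(T+S+2T_1)\leq C_0V_g(T)V_g(S).
\end{equation}

By Poincar\'e recurrence and the spectral decomposition, $K$ is a finite union of basic sets up to a null set. A basic set of positive volume is open and closed~\cite[Corollary~5.7]{BR}, which is impossible because~$SM$ is connected and $\Eb\neq\emptyset$. So $V_{g_0}(T)\to\vol K=0$. Fix~$T_*$ with $C_0V_{g_0}(T_*-1)\leq\frac14$. For small~$\nbhd$ we then have $C_0V_g(T_*)\leq\frac12$, and iterating~\eqref{eq:submult} gives exponential decay. Finally, $\vol\{\ell\geq T\}\leq2V_g(T/2)$.
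\end{proof}

By~(ii) and~\eqref{eq:graze}, almost every orbit is a broken ray without tangential contacts. We call such rays \emph{regular}.

\section{An approximate Liv\v sic theorem}
\label{sec:livsic}

In this section $\norm f_{C^2}\leq1$ and $\norm{If}_{L^1}\leq a$. We assume that~$a$ is small, since otherwise lemma~\ref{lma:livsic} holds with $U=0$. The function~$u_+$ may be unbounded, and its gradient may blow up at tangent rays. We will show that nevertheless it is Lipschitz up to an additive error~$a^c$ on most of~$SM$.

\subsection{Gradient bounds}

In~\cite{IS,IP} one differentiates along the half of the ray which has no nearly tangential reflection. Here both halves may have such reflections and be long, so we split the direction of differentiation instead, as in classical Liv\v sic theory.

\begin{lemma}
\label{lma:split}
If an interior point~$z$ lies on a broken ray on which $q\geq\lambda$, then
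\[
\abs{\der u_+(z)}\leq C+C\lambda^{-1}\abs{\der A(z)}.
\]
\end{lemma}

\begin{proof}
As $Xu_+=-f$, it suffices to consider a unit vector $\zeta=(J_0,J_1)\in X^\perp$. Let the ray pass through~$z$ at time zero, and put $l=\min(1,\ell(z))$. Since $q\geq\lambda$ at the entrance, $l\geq c\lambda^{1/2}$.

By lemma~\ref{lma:index} there are no conjugate points. So the normal Jacobi fields vanishing at time $\pm\tau_\pm(z)$ are given by $\dot J(0)=\mp P_\pm J(0)$, where the symmetric operator~$P_\pm$ represents the index form on that half of the ray. By~\eqref{eq:decay} we have $P_\pm\geq c$. In at least one direction the ray is free of contacts for time~$cl$. Jacobi fields minimize the index form, so comparison with a linearly decreasing parallel field shows that at least one of~$P_\pm$ is at most~$C/l$.

Write $\zeta=\zeta_++\zeta_-$, where~$\zeta_\pm$ is the initial value of a Jacobi field~$J_\pm$ vanishing at time~$\pm\tau_\pm(z)$. Explicitly, $J_\pm(0)=(P_++P_-)^{-1}(P_\mp J_0\mp J_1)$. A computation gives
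\[
\sum_\pm\ip{P_\pm J_\pm(0)}{J_\pm(0)}
=\ip{(P_+^{-1}+P_-^{-1})^{-1}J_0}{J_0}+\ip{(P_++P_-)^{-1}J_1}{J_1}\leq C/l .
\]
Applying~\eqref{eq:decay} and the Cauchy--Schwarz inequality on unit intervals, we obtain
\begin{equation}
\label{eq:L1}
\int_0^{\tau_+(z)}\big(\abs{J_+}+\abs{\dot J_+}\big)\der t\leq C .
\end{equation}
Also $\abs{J_\pm(0)}\leq Cl^{-1/2}$. Hence one of~$\zeta_\pm$, and therefore each of them, has norm at most $Cl^{-3/2}\leq C/\lambda$.

Now differentiate~$u_+$ in the direction~$\zeta_+$. The exit time is stationary, since~$J_+$ vanishes at the exit. The integrand contributes at most~$C$ by~\eqref{eq:L1}. A reflection time~$t_j$ moves with speed at most $\abs{J_+(t_j)}/\kappa_j$, while the jump of~$f$ at the reflection is at most~$C\kappa_j$. The reflections thus contribute at most $C\sum_j\abs{J_+(t_j)}$. This is bounded by~\eqref{eq:L1}, because each reflection is followed by a flight of length at least~$t_0$. So $\abs{\der u_+(\zeta_+)}\leq C$, and likewise $\abs{\der u_-(\zeta_-)}\leq C$. The lemma follows from
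\[
\der u_+(\zeta)=\der u_+(\zeta_+)+\der u_-(\zeta_-)+\der A(\zeta_-).\qedhere
\]
\end{proof}

Next we pass from the $L^1$ bound on~$If$ to pointwise bounds on~$A$. Let $\ell(z)\leq T$ with $T\geq1$. By Santal\'o's formula the integral of~$\abs A$ over $\{\ell\leq T+1\}$ is at most $(T+1)a$. Averaging over a ball of radius $r\leq e^{-CT}$ and using lemma~\ref{lma:reg}(i) gives $\abs{A(z)}\leq e^{CT}r^\alpha+CTr^{1-2n}a$. With $r=e^{-CT}a^{1/4n}$ we get
\begin{equation}
\label{eq:A}
\abs{A(z)}\leq e^{CT}a^c .
\end{equation}
If in addition $q\geq\lambda$ on the ray through~$z$, we interpolate between~\eqref{eq:A} and the $C^2$ bound of lemma~\ref{lma:reg}(iii) and get
\begin{equation}
\label{eq:dA}
\abs{\der A(z)}\leq e^{CT}\lambda^{-C}a^c .
\end{equation}

We fix $T_2=T_1+2$. The next lemma has no hypothesis on the past of~$z$.

\begin{lemma}
\label{lma:grad}
There is $c_1>0$ so that $\abs{\der u_+(z)}\leq C$ whenever $\tau_+(z)\leq T_2$ and $q\geq a^{c_1}$ on the forward orbit of~$z$.
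\end{lemma}

\begin{proof}
Write $\lambda=a^{c_1}$. The constants $C_1,C_2,C_3$ below do not depend on~$c_1$. By lemma~\ref{lma:reg}(iii), $\abs{\der u_+}$ varies by at most one on the ball of radius~$\lambda^{C_1}$ about~$z$. Put $T=C_2\log(1/\lambda)$. By lemma~\ref{lma:trapped}(ii) and~\eqref{eq:graze}, the points whose orbit is longer than~$T$ or meets $\{q<\lambda^{C_2}\}$ have volume at most $Ce^{-cT}+CT\lambda^{C_2/2}$. For large~$C_2$ they do not fill the ball. At any other interior point~$z'$ of the ball, lemma~\ref{lma:split} and~\eqref{eq:dA} give $\abs{\der u_+(z')}\leq C+\lambda^{-C_3}a^c$. We take $c_1=c/C_3$.
\end{proof}

\subsection{Crossing the tangent rays}

The set excluded in lemma~\ref{lma:grad} may disconnect~$SM$, and its geometry at multiple tangencies is complicated. We need only that it is negligible for $\alpha$-H\"older functions.

\begin{lemma}
\label{lma:cover}
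For every small $\delta>0$ there are finitely many $d$-balls with radii $r_j\leq\delta^{1/2}$ and
\[
\sum_jr_j^{2n-2+\alpha}\leq C\delta^{\alpha/2},
\]
so that $q\geq\delta^C$ on the forward orbit of every point of $\{\tau_+\leq T_2\}$ outside these balls.
\end{lemma}

\begin{proof}
Let $\Sigma(\delta)$ be the set of~$z$ with $q(\phi_tz)<\delta$ for some $t\in[0,t_0]$. If the orbit is reflected before that time, then $q\leq C\delta$ at the reflection, because~$b$ is strictly convex along the free geodesic through~$\phi_tz$. So in any case the free geodesic of~$z$ has a point with $q\leq C\delta$ at a time in $[0,t_0]$. It then has a point with $Xb=0$ and $\abs b\leq C\delta$ at a time in $[-t_0,2t_0]$, and that point is $C\delta$-close to~$\partial_0(SM)$. Thus $\Sigma(\delta)$ is within distance~$C\delta$ of the image of $\partial_0(SM)\times[-2t_0,t_0]$ under the free flow. It can therefore be covered by $C\delta^{2-2n}$ balls of radius~$\delta$.

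We use rapidly decreasing thresholds $\delta_i=\delta^{L^i}$, $0\leq i\leq T_2/t_0$, with~$L$ large. Let~$S_i$ be the set of~$z$ with $\tau_+(z)\geq it_0$ for which~$i$ is the first index with $\phi_{it_0}z\in\Sigma(\delta_i)$. If $\tau_+(z)\leq T_2$ and~$z$ is in no~$S_i$, then~$q$ is at least the last threshold on the forward orbit of~$z$.

We have already covered $S_0=\Sigma(\delta)$. For $z\in S_i$ with $i\geq1$ we have $q\geq\delta_{i-1}$ on $\phi_{[0,it_0]}z$. By lemma~\ref{lma:reg}(ii), the map $\phi_{-it_0}$ is $\delta_{i-1}^{-C}$-Lipschitz on the ball of radius~$\delta_{i-1}^C$ about $\phi_{it_0}z$, with~$C$ independent of~$L$. Pulling back the cover of~$\Sigma(\delta_i)$, we cover~$S_i$ by $C\delta_i^{2-2n}$ balls of radius $\delta_i^{1-C/L}$. Their contribution to the sum is
\[
C\delta_i^{2-2n+(1-C/L)(2n-2+\alpha)},
\]
which is at most $C\delta_i^{\alpha/2}$ for a sufficiently large fixed~$L$.
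\end{proof}

\begin{lemma}
\label{lma:short}
If $\tau_+(z)\leq T_1+1$ and $\bar d(z,z')\leq c$, then
\[
\abs{u_+(z)-u_+(z')}\leq C\bar d(z,z')+Ca^c .
\]
\end{lemma}

\begin{proof}
Since~$u_+$ and~$\tau_+$ are $\rho$-invariant and~$\tau_+$ is H\"older continuous near~$z$, it suffices to prove this with~$d$ in place of~$\bar d$ and with $\tau_+(z)\leq T_1+\frac32$. We work in a coordinate ball or half ball of fixed size on which $\tau_+\leq T_2$ and~$u_+$ is $\alpha$-H\"older with constant~$C$. Apply lemma~\ref{lma:cover} with~$\delta$ such a small power of~$a$ that $\delta^C\geq a^{c_1}$, and enlarge its balls to coordinate balls. By lemma~\ref{lma:grad} we have $\abs{\der u_+}\leq C$ outside them.

Translate the segment from~$z$ to~$z'$ by a vector chosen uniformly from the inward half ball of radius~$r$. The probability that it meets the $j$th ball is at most $C(r_j/r)^{2n-2}$. So for some translate the sum of~$r_j^\alpha$ over the balls it meets is at most $C\delta^{\alpha/2}r^{2-2n}$. We use the H\"older bound on these balls and for the displacement of the endpoints, and the gradient bound on the rest of the segment. This gives
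\[
\abs{u_+(z)-u_+(z')}\leq Cd(z,z')+Cr^\alpha+C\delta^{\alpha/2}r^{2-2n}.
\]
Take $r=\delta^{\alpha/8n}$.
\end{proof}

\subsection{Crossing the trapped set}

\begin{lemma}
\label{lma:coarse}
There are a flow invariant set $G=\{\ell\leq T\}$ and a number $\sigma=Ca^c$ with these properties. The complement of~$G$ has volume at most~$\sigma$, the set~$G$ is $\sigma$-dense in~$SM$, and $G\cap\partial(SM)$ is $\sigma$-dense in~$\partial(SM)$. For all $z,z'\in G$ we have $\abs{A(z)}\leq\sigma$ and
\begin{equation}
\label{eq:coarse}
\abs{u_+(z)-u_+(z')}\leq Cd(z,z')+\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Let~$T$ be such a small multiple of $\log(1/a)$ that~\eqref{eq:A} gives $\abs A\leq a^c$ on $\{\ell\leq3T\}$. Lemma~\ref{lma:trapped}(ii) gives the volume bound, and hence density in~$SM$. A ball of radius~$r$ in~$\partial(SM)$ carries flux at least~$cr^{2n-1}$. If it misses~$G$, then flowing it into~$SM$ for time~$t_0$, forward or backward, sweeps out a set of volume at least~$cr^{2n-1}$ outside~$G$. This gives density in the boundary.

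It suffices to prove~\eqref{eq:coarse} when $\delta=d(z,z')$ is below a small constant, since any two points of~$G$ are joined by a bounded number of such steps in~$G$. If $\tau_+(z)\leq T_1+1$, we use lemma~\ref{lma:short}. If $\tau_-(z)\leq T_1+1$, we use the same lemma for~$u_-$ together with the bound on~$A$.

In the remaining case $z,z'\in K(T_1)$ by lemma~\ref{lma:reg}(i). Take~$w$ and~$s$ from lemma~\ref{lma:trapped}(i) and put $t_1=\tau_+(z)-T_1$. Then
\[
u_+(z)-u_+(w)=\int_0^{t_1}f(\phi_tz)\,\der t-\int_0^{t_1+s}f(\phi_tw)\,\der t
+u_+(\phi_{t_1}z)-u_+(\phi_{t_1+s}w).
\]
The two orbits approach each other exponentially and their reflections are uniformly transversal, so the integrals differ by at most~$C\delta$. Lemma~\ref{lma:short} bounds the difference of the last two terms by $C\delta+Ca^c$. In the same way $\abs{u_-(z')-u_-(w)}\leq C\delta+Ca^c$. Moreover, $\ell(w)\leq2T+C\leq3T$ by lemma~\ref{lma:reg}(i). The claim follows from
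\[
u_+(z)-u_+(z')=\big(u_+(z)-u_+(w)\big)+A(w)+\big(u_-(w)-u_-(z')\big)-A(z').\qedhere
\]
\end{proof}

\subsection{Smoothing and boundary conditions}

\begin{proof}[Proof of lemma~\ref{lma:livsic}]
With the constant of~\eqref{eq:coarse}, define
\[
U_0(z)=\inf_{z'\in G}\big(u_+(z')+Cd(z,z')\big).
\]
This function is $C$-Lipschitz on~$SM$, and $\abs{U_0-u_+}\leq\sigma$ on~$G$. At a point of~$G$ over~$\Eb$ the value of~$u_+$ is~$0$ or~$A$. Over~$\Rb$ both~$G$ and~$u_+$ are $\rho$-invariant. By density we get
\begin{equation}
\label{eq:almost}
\abs{U_0}\leq C\sigma\ \text{ over }\Eb,\qquad \abs{U_0-U_0\circ\rho}\leq C\sigma\ \text{ over }\Rb .
\end{equation}
In particular $\abs{U_0}\leq C$, and $e=U_0-1_Gu_+$ satisfies $\norm e_{L^1}\leq C\sigma$. Since~$G$ is invariant,
\begin{equation}
\label{eq:weak}
XU_0=Xe-1_Gf
\end{equation}
in the sense of distributions in the interior.

Put $r=\sigma^{1/2}$. Extend~$U_0$ to a Lipschitz function slightly beyond the boundary, and let $U_1=S_rU_0$. Here $S_rw=\sum_i\chi_i(w*\eta_r)$ is the mollification at scale~$r$ in finitely many charts, glued by a partition of unity. Then $\norm{U_1}_{C^1}\leq C$ and $\abs{U_1-U_0}\leq Cr$. The coefficients of~$X$ and the function~$U_0$ are Lipschitz, and $\sum_iX\chi_i=0$. Hence $XU_1=S_rXU_0+O(r)$ outside a collar of width~$Cr$. On that set $\norm{S_rXe}_{L^1}\leq C\sigma/r$ and $\norm{S_r(1_Gf)-f}_{L^1}\leq C(\sigma+r)$. By~\eqref{eq:weak}, the $L^1$ norm of $XU_1+f$ there is at most~$Cr$.

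It remains to correct the boundary values. Identify a fixed collar with $\partial(SM)\times[0,1)$, with second coordinate~$s$, and extend~$\rho$ independently of~$s$. Put $E=U_1$ near~$\Eb$ and $E=\frac12(U_1-U_1\circ\rho)$ near~$\Rb$. By~\eqref{eq:almost} we have $\abs E\leq Cr$ for $s\leq r$. Take $\chi\in C_c^\infty([0,1))$ with $\chi(0)=1$ and set
\[
U=U_1-\chi(s/r)E .
\]
This function is smooth and compatible, and $\norm U_{C^1}\leq C$. The function $XU+f$ is bounded by~$C$ and has $L^1$ norm at most~$Cr$. Its $L^2$ norm is thus at most $Cr^{1/2}$.
\end{proof}

\section{A Pestov estimate with weights}
\label{sec:pestov}

We use the identity of~\cite[Lemmas~8 and~9]{IP}, which is valid on any compact manifold with boundary. For compatible $w\in C^\infty(SM)$ and $Z=\vd w$ it states that
\begin{equation}
\label{eq:pestov}
\norm{\vd Xw}^2=\norm{XZ}^2+\mathcal C(Z)+(n-1)\norm{Xw}^2,
\end{equation}
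where
\[
\mathcal C(Z)=-(RZ,Z)-\int_{SM|_\Rb}\Pi(Y,Y),\qquad Y=\ip Z\nu v-\ip v\nu Z .
\]

\begin{lemma}
\label{lma:tail}
If $w\in C^\infty(SM)$ is compatible and $w_k=0$ for $k\leq m$, then $E=Xw-(Xw)_m$ satisfies
\[
\norm{Xw}+\norm{\hd w}\leq C\norm{\vd E}.
\]
\end{lemma}

\begin{proof}
Along a regular broken ray the field $Z=\vd w$ is reflected by~$\rho$ and vanishes at the ends. At a reflection $Y=\pm\kappa_jW_j$. The flux density is~$\kappa_j$, and the vectors before reflection make up half of $SM|_\Rb$. So Santal\'o's formula gives
\[
\norm{XZ}^2+\mathcal C(Z)=\int\Ind_\gamma(Z)\,\der x\,\der\xi .
\]
Write $F=(Xw)_m$. Lemma~\ref{lma:index} and~\eqref{eq:pestov} imply
\begin{equation}
\label{eq:Z}
\norm Z^2\leq C\norm{\vd Xw}^2\leq C\norm F^2+C\norm{\vd E}^2 .
\end{equation}

Substituting $XZ=\vd Xw-\hd w$ in~\eqref{eq:pestov} yields
\[
2(\vd Xw,\hd w)=\norm{\hd w}^2+\mathcal C(Z)+(n-1)\norm{Xw}^2 .
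\]
Since $w_{m-1}=0$, the eigenvalues of~$\Delta$ give $([X,\Delta]w)_m=(2m+n-1)F$, as in~\cite{IP}. By~\eqref{eq:comm},
\[
2(\vd F,\hd w)=-(F,[X,\Delta]w)+(n-1)(F,Xw)=-2m\norm F^2 .
\]
If the sectional curvatures are at most $\eta\geq0$, then $\mathcal C(Z)\geq-\eta\norm Z^2$, and so
\[
\norm{\hd w}^2+(n-1)\norm{Xw}^2\leq2\norm{\vd E}\norm{\hd w}+\eta\norm Z^2 .
\]
We insert~\eqref{eq:Z}, use $\norm F\leq\norm{Xw}$, and shrink~$\nbhd$ until $C\eta\leq\frac12$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lma:energy}]
The map $v\mapsto-v$ commutes with~$\rho$, reverses~$X$, and multiplies~$f$ by~$(-1)^m$. We may therefore replace~$U$ by its part of parity $(-1)^{m+1}$ without increasing the norms in the statement. Put $h=XU+f$ and $p=-\sum_{k<m}U_k$. Then~$p$ is a smooth compatible tensor field of order $m-1$, and comparing degrees gives
\begin{equation}
\label{eq:fp}
f-\sd p=\sum_{k\leq m}h_k-X_-U_{m+1}.
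\end{equation}

For a small $s>0$ define the finite sum
\[
w=\sum_{k>m}\omega_kU_k,\qquad \omega_k=\max(k^{-s}-\Lambda^{-s},0).
\]
By parity $(Xw)_{m+1}=0$. For $k\geq m+2$ we have $X_+U_{k-1}+X_-U_{k+1}=h_k$, and so
\[
(Xw)_k=\omega_{k+1}h_k+(\omega_{k-1}-\omega_{k+1})X_+U_{k-1}.
\]
The first term vanishes for $k\geq\Lambda$. In the second one
\[
0\leq\omega_{k-1}-\omega_{k+1}\leq2s(k-1)^{-s-1}\leq\frac{2s}{k-1}\big(\omega_{k-1}+\Lambda^{-s}\big).
\]
On degree $k\geq2$ the operator~$\vd$ has norm at most $C(k-1)$. Lemma~\ref{lma:tail} thus gives
\[
\norm{Xw}+\norm{\hd w}\leq C\Lambda\norm h+Cs\norm{X_+w}+C\Lambda^{-s}\norm{X_+U},
\]
with~$C$ independent of $s\in(0,1)$. By~\eqref{eq:Xpm} we can fix~$s$ so small that the middle term is absorbed. Finally, $(Xw)_m=\omega_{m+1}X_-U_{m+1}$, and $\omega_{m+1}\geq c$ for $\Lambda\geq2(m+1)$. Together with~\eqref{eq:fp} this proves the lemma.
\end{proof}

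\section{Gauge and linearization}
\label{sec:nonlinear}

\subsection{A gauge that slides along the obstacles}

The following argument adapts that of~\cite{CDS} to our boundary conditions.

\begin{proof}[Proof of lemma~\ref{lma:gauge}]
Let $\mathcal V^{j}$ be the space of $H^j$ vector fields which vanish at~$\Eb$ and are tangent to~$\Rb$. Let~$\exp$ be the exponential map of an auxiliary metric which is a product near~$\partial M$. For small $V\in\mathcal V^{k+1}$ the map $\psi_V(x)=\exp_xV(x)$ is a diffeomorphism of~$M$ which fixes~$\Eb$ pointwise. With $f=\psi_V^*g_2-g_1$ we define
\[
\Phi(V,g_1,g_2)=\big(\operatorname{div}_{g_1}f,\ f(\nu_{g_1},\cdot)|_{T\Rb}\big)\in H^{k-1}(M;T^*M)\times H^{k-1/2}(\Rb;T^*\Rb).
\]
A one-form is compatible precisely when its dual vector field vanishes at~$\Eb$ and is tangent to~$\Rb$. By Green's formula, $\Phi=0$ implies the required orthogonality.

The map~$\Phi$ and its derivative in~$V$ are continuous for $g_1,g_2\in C^{k+2}$, and $\Phi(0,g_0,g_0)=0$. At that point the derivative is
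\[
V\mapsto\big(\operatorname{div}\mathcal L_Vg_0,\ (\mathcal L_Vg_0)(\nu,\cdot)|_{T\Rb}\big).
\]
This is the boundary value problem associated with the form $\norm{\mathcal L_Vg_0}_{L^2}^2$ on~$\mathcal V^1$. A Killing field which vanishes on~$\Eb$ has zero one-jet there and is therefore zero. So the form is coercive by Korn's inequality. In boundary normal coordinates the conditions defining~$\mathcal V^1$ are preserved by tangential difference quotients, so the usual regularity theory for coercive systems applies. The derivative is thus an isomorphism on~$\mathcal V^{k+1}$. The implicit function theorem gives a solution~$V$ of $\Phi=0$ which depends continuously on $(g_1,g_2)$ and vanishes at $(g_0,g_0)$.
\end{proof}

\subsection{Linearization along short rays}

\begin{proof}[Proof of lemma~\ref{lma:linearize}]
Let $\eps=\norm f_{C^5}>0$, $T=c_2\log(1/\eps)$ and $\lambda=\eps^{c_2}$, where $c_2>0$ is small. Call a covector $(x,\xi)$ good if its $g$-ray~$\gamma$ has length at most~$T$ and satisfies $q\geq\lambda$.

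For a good covector write $(y_s,\ell_s)=L_{g+sf}(x,\xi)$, $0\leq s\leq1$. We have $1-\abs\xi_g^2\geq c\lambda$, so the initial vector has two derivatives in $\sigma=s\eps$ bounded by~$\lambda^{-C}$. Lemma~\ref{lma:reg}(iii) with $h=f/\eps$ shows that $(y_s,\ell_s)$ is well defined, and that its first and second derivatives in~$s$ are at most~$\eps^{3/4}$ and~$\eps^{3/2}$, provided~$c_2$ is small enough. In the first variation of length the terms at the reflection points cancel by the law of reflection. Therefore
\[
\partial_s\ell_s|_{s=0}=\tfrac12I_gf(x,\xi)+\ip{\dot\gamma(\ell_0)}{\partial_sy_s|_{s=0}}.
\]
Taylor's formula gives
\[
\abs{I_gf(x,\xi)}\leq C\big(\abs{\ell_1-\ell_0}+d_{g_0}(y_1,y_0)\big)+C\eps^{3/2}.
\]
The expression in parentheses is less than one, so it equals $D(L_g,L_{g+f})$. The good covectors thus contribute at most $C\Dist(g,g+f)+C\eps^{3/2}$ to $\norm{I_gf}_{L^1}$.

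On the other covectors we use $\abs{I_gf}\leq C\eps\ell$. By Santal\'o's formula, lemma~\ref{lma:trapped}(ii) and~\eqref{eq:graze}, they contribute at most $C\eps(e^{-cT}+T\lambda^{1/2})\leq C\eps^{1+c}$.
\end{proof}

\subsection{Recovering directions from travel times}

\begin{proof}[Proof of lemma~\ref{lma:times}]
For $g\in\nbhd$ the regular rays form an open set of full measure in $\{\abs\xi_g<1\}$. By lemma~\ref{lma:index} the map $(x,\xi)\mapsto(x,y)$ is a local diffeomorphism on this set. So their part of~$\Times(g)$ is a countable union of graphs $\ell=F(x,y)$ of smooth functions, and the first variation formula gives $\xi=-\der_xF$.

Now consider the vectors tangent to~$\Rb$ which lie on a broken ray with a given number of reflections. Transversal reflections persist under perturbation, so nearby vectors of this set have nearby reflections and no others. On this set the pair of endpoints is therefore locally the restriction of a smooth map defined on~$\partial_0(SM)$. As $\dim\partial_0(SM)=2n-3$, the endpoints of the rays which are not regular form a null set in $\Eb\times\Eb$.

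It follows that for almost every regular $g_1$-ray the triple $(x,y,\ell)$ lies both on its own graph~$F_1$ and on one of the graphs~$F_2$ of~$g_2$. For each of the countably many pairs of graphs, $\der F_1=\der F_2$ almost everywhere on $\{F_1=F_2\}$. So almost every $g_1$-ray has the same initial covector, endpoint and length as a $g_2$-ray. That is, $L_{g_1}=L_{g_2}$ almost everywhere on $\{\abs\xi_{g_1}<1\}$. By symmetry the same holds on $\{\abs\xi_{g_2}<1\}$, and elsewhere both maps equal~$*$.
\end{proof}

\end{document}
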